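\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,fullpage}

\title[Generic Metrics and Noncommutative Instantons]{Generic Metrics and Moduli Spaces of Instantons on Toric Noncommutative Four-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\n}{\nabla}
\newcommand{\D}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
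\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\sfM}{\mathsf{M}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfs}{\mathsf{s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{Index}

\begin{document}

\begin{abstract}
We prove a generic metrics theorem for toric noncommutative four-manifolds $M_\theta$ with $\theta$ irrational. For a generic torus-invariant metric, with no condition on its curvature, the primitive instantons on any finitely generated projective module form a smooth Hausdorff manifold (possibly empty) of the expected dimension. An instanton is primitive when it has no symmetry and no torus-invariant tensor factor. We show by examples, valid for every invariant metric, that neither condition can be dropped.
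\end{abstract}

\maketitle
\tableofcontents
\parskip 1ex

\section{Introduction}

In this paper we study the smoothness of instanton moduli spaces on a toric noncommutative four-manifold $M_\theta$ \cite{CL} in the absence of any curvature hypothesis. The starting point is the theorem of Brain, Landi and van Suijlekom \cite{BLS}. They consider deformations of torus-equivariant $\mathrm U(2)$ bundles over a spin manifold of positive scalar curvature and find that the irreducible instantons form a manifold, of dimension $8k-3$ for the round sphere ({\em cf}.\ also the preprint \cite{HT}). Smoothness comes from the vanishing argument of \cite{AHS}, which also uses self-duality of the metric and so applies to few manifolds.

We take instead an arbitrary closed oriented four-manifold with an effective action of the two-torus, and an irrational $\theta$. Our main result, Theorem~\ref{th:main}, provides a residual set of invariant metrics for which every \emph{primitive} instanton, on every finitely generated projective module, is unobstructed. The primitive instantons then form a smooth manifold, open in the moduli space. For the deformation of an equivariant bundle of rank $n$ and charge $k$ its dimension is
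\[
4nk-(n^2-1)(1-b_1+b^-)+b_1 .
\]
When $M$ is simply connected, an instanton is primitive if and only if it is irreducible, has trivial stabiliser in the torus, and is not a tensor product with an invariant connection of rank at least two over the free orbits. One would like to assume irreducibility alone, but that statement is false: in Theorem~\ref{th:counter} we construct irreducible instantons of both excluded kinds which are obstructed whatever the invariant metric.

The classical model is the theorem of Freed and Uhlenbeck \cite{FU} for $\mathrm{SU}(2)$. Its proof meets two obstacles on $M_\theta$. First, only invariant metrics are available. These depend on two variables, whereas an instanton depends on four. For finite groups of symmetries, generic invariant metrics make the fixed part of the moduli space smooth \cite{Cho}, while equivariant transversality may fail \cite{HL}. Second, the proof in \cite{FU} uses the linear algebra of $\mathfrak{su}(2)$; in higher rank it is usual to perturb the equations instead \cite{Kr}. On $M_\theta$ the structure algebra is infinite-dimensional even in rank one.

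We deal with the first obstacle by using rapidly oscillating perturbations of the metric. They show, for every $\theta$, that the obstructions are generically orthogonal to the holonomy Lie algebra. The strategy of proving that a degeneracy has infinite codimension follows Wendl \cite{We} ({\em cf}.\ also \cite{DW}), and the way in which new brackets appear resembles the study of singular trajectories in control theory \cite{BK,CJT}. The second obstacle is removed by noncommutativity itself. For irrational $\theta$ we prove that the holonomy algebra of a primitive instanton is as large as possible; in particular, there is no analogue of orthogonal or symplectic holonomy.

The material is arranged as follows. In \S\ref{se:prelim} we fix notation, recall the deformation theory and define primitive instantons. In \S\ref{se:hol} we construct the holonomy algebra and show that it is parallel. Section~\ref{se:gen} contains the transversality argument and \S\ref{se:irr} the determination of the holonomy for irrational $\theta$. In \S\ref{se:mod} we deduce the main theorem, give the examples and specialise to the four-sphere.

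\section{Analytic Preliminaries}\label{se:prelim}

Throughout, $M$ is a closed connected oriented four-manifold with a smooth effective action of $T=\R^2/\Z^2$. We write $X_v$ for the vector field generated by $v\in\R^2$, and $X_1,X_2$ for those of the standard basis. The union $M^\circ$ of the free orbits is open, dense and connected. Metrics are smooth and $T$-invariant; they form a Baire space in the $C^\infty$ topology.

\subsection{Forms and connections}
For $\theta\in\R$, let $\cT$ be the smooth noncommutative torus, the algebra of rapidly convergent series in unitaries $U^m$, $m\in\Z^2$, with
\[
U^mU^{m'}=e^{\pi\ii\theta\, m\wedge m'}U^{m+m'},\qquad m\wedge m'=m_1m_2'-m_2m_1'.
\]
It carries the action $\sigma_t(U^m)=e^{2\pi\ii m\cdot t}U^m$, with generators $\delta_v$, and the trace $\tau$, which we extend to matrices without normalising. We have
\[
U^{-m}aU^m=\sigma_{t(m)}(a),\qquad t(m):=\theta(m_2,-m_1)\in T.
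\]

As in \cite{CDV}, we realise $\Omega(M_\theta)$ as the algebra of $\cT$-valued forms $\alpha$ on $M$ such that $t^*\alpha=\sigma_t(\alpha)$ for all $t\in T$, and put $\A=\Omega^0(M_\theta)$. Writing $\alpha=\sum\alpha_mU^m$ and passing to $\sum\alpha_m$ identifies $\Omega(M_\theta)$ with $\Omega(M)$. This preserves $\D$, the Hodge operator and the Sobolev norms $\|\cdot\|_s$. Since
\begin{equation}\label{sob}
\sup_z\|\alpha(z)\|\le C\sum_m\|\alpha_m\|_3\le C'\|\alpha\|_5,
\end{equation}
the Leibniz rule shows that $H^s$ is a Banach algebra for $s\ge10$. Multiplication by a smooth element is bounded on every $H^s$, $s\in\Z$.

A \emph{module} is $\E=p\A^N$ with $p\in\Mat_N(\A)$ a non-zero projection. Its rank $\tau(p)$ is constant on $M$. As $\A$ is separable, there are countably many modules up to unitary isomorphism. Every compatible connection $\n$ on $\E$ is the restriction of some $\D+A$ with $A^*=-A$ and $\D p+[A,p]=0$. The covariant derivative $\D_\n$ on $p\,\Mat_N(\Omega(M_\theta))\,p$ is thus a direct summand of $\D+\ad A$, which differs from $\D$ by an operator bounded on all Sobolev spaces. Hence the usual elliptic estimates, regularity and Fredholm theory hold. So do the existence of Coulomb gauges, the slice theorem and the Hausdorff property of the space of gauge orbits, whose proofs use only these facts \cite[\S5]{BLS}, \cite[\S4.2]{DK}.

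\subsection{The deformation complex}
Let $P_\pm$ be the projections onto self-dual and anti-self-dual forms. An \emph{instanton} is a compatible connection whose curvature obeys $P_-F=0$. It is \emph{irreducible} if its parallel endomorphisms are scalars. The torus acts by $(p,A)\mapsto(\sigma_tp,\sigma_tA)$ on the moduli space $\cM(\E)$ of gauge equivalence classes of instantons.

A skew-adjoint $\End\E$-valued form is uniquely the sum of an invariant imaginary scalar form and a form whose trace $\tau$ vanishes at every point of $M$. We write $\Omega^r_0$ for the forms of the second kind. The operator $\D_\n$ preserves this splitting.

\begin{defn}
The \emph{obstruction space} of an instanton is
\[
H^2_\n:=\{\phi\in\Omega^2_0~|~P_+\phi=0,\ \D_\n\phi=0\}.
\]
The instanton is \emph{regular} if $H^2_\n=0$. The \emph{expected dimension} is
\[
d(\E):=\ind(\D_\n^*\oplus P_-\D_\n)+1+b^-(M),
\]
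where the operator acts on all skew-adjoint $\End\E$-valued one-forms.
\end{defn}

\begin{prop}\label{pr:dim}
Near an irreducible regular instanton, $\cM(\E)$ is a smooth manifold of dimension $d(\E)$. This number depends only on $[\E]\in K_0(\A)$. If $[\E]$ is the deformation of a virtual equivariant bundle of rank $n$, then
\begin{equation}\label{dim}
d(\E)=4nk-(n^2-1)(1-b_1+b^-)+b_1,\qquad k:=\la \mathrm{ch}_2-\tfrac1{2n}c_1^2,[M]\ra .
\end{equation}
\end{prop}

\begin{proof}
If $a_0$ is the trace-free part of $a$, then $a\wedge a=a_0\wedge a_0$ is trace-free. So the equations $\D^*_\n a=0$, $P_-(\D_\n a+a\wedge a)=0$ decouple. The scalar part is linear, with cokernel of dimension $1+b^-$, since harmonic forms are invariant. The trace-free part is a submersion at $0$. This proves the first claim.

The complex index of the corresponding operator with coefficients in $\Hom(\E,\E')$ is independent of the connections and additive in both modules. For deformed equivariant bundles with invariant connections, this operator is the classical one. With coefficients in a bundle $W$ its index is $2\la\mathrm{ch}_2W,[M]\ra-\mathrm{rk}(W)(1-b_1+b^-)$ \cite{AHS}. Taking $W$ to be the virtual endomorphism bundle gives \eqref{dim}.
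\end{proof}

\subsection{Primitive instantons}
A \emph{tube} is an invariant open subset of $M^\circ$ identified equivariantly with $\R^2\times T$, with coordinates $(x,\varphi)$. On a tube, equivariant objects are determined by their values at $\varphi=0$. We regard them as functions of $x$ on which $\p/\p\varphi^j$ acts as $\delta_j$.

\begin{defn}\label{de:prim}
An instanton is \emph{symmetric} on a tube if there are $t\in T$, $c\in\R^2$ and a unitary $u:\sigma_t(p)\A^N\to p\A^N$ over the tube such that
\begin{equation}\label{sym}
\D u+Au-u\,\sigma_t(A)=2\pi\ii\,(c\cdot\D\varphi)\,u,
\end{equation}
other than the solutions $u\in\C\, pU^m$, $t=t(m)$, $c=m$, which exist for every connection. It is \emph{decomposable} on the tube if it is isomorphic there to
\[
(\E'\otimes\C^l,\ \n'\otimes1+1\otimes C),\qquad l\ge2,
\]
with $C$ an ordinary invariant $\mathfrak u(l)$-valued one-form. It is \emph{primitive} if it is neither symmetric nor decomposable on any tube.
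\end{defn}

\section{The Holonomy Algebra of an Instanton}\label{se:hol}

Over a free orbit, the endomorphisms of $\E$ form a corner of a matrix algebra over $\cT$. In this section we study the Lie subalgebra generated there by the curvature and its derivatives. Here $\theta$ is arbitrary.

\subsection{Operators along an orbit}
Put $\cS=\Mat_N(\cT)$. Let $\sfM$ be its weak closure on the Hilbert space $\cH=L^2(\cS,\tau)$, and let $\sfe_m$ be the projection of $\cH$ onto $U^m\Mat_N(\C)$. An operator $B$ on $\cH$ is \emph{banded} if its entries $B_{mm'}=\sfe_mB\sfe_{m'}$ obey $\|B_{mm'}\|\le C_j(1+|m-m'|)^{-j}$ for all $j$. Banded operators form a $*$-algebra, act continuously on $\cS$, and include left and right multiplication by elements of $\cS$.

Fix an instanton and a point $z\in M^\circ$. We write $p=p(z)$, $A_v=A(X_v)(z)$ and
\[
\B=p\cS p,\qquad R=R_z=p\sfM p,\qquad \n_v=\delta_v+\ad A_v .
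\]
The derivation $\n_v$ is covariant differentiation along $X_v$ at $z$. It generates a group $e^{s\n_v}$ of trace-preserving automorphisms of $\sfM$ which fix $p$.

\begin{lem}\label{le:band}
If a closed subspace of $\cH$ is preserved by the groups $e^{s\n_v}$, its projection $\Pi$ is banded. The constants depend only on bounds for $A_1,A_2$ in $\cS$.
\end{lem}

\begin{proof}
We have $[\delta_j,\Pi]=-[\ad A_j,\Pi]$. By induction, all iterated commutators of $\Pi$ with $\delta_1,\delta_2$ are bounded.
\end{proof}

\subsection{The holonomy algebra}
\begin{defn}
The \emph{holonomy algebra} $\fh=\fh_z$ is the closed complex span in $L^2(R)$ of $p$ and the values at $z$ of all
\begin{equation}\label{gens}
\n_{Y_1}\cdots\n_{Y_l}\big(F(Y,Y')\big),\qquad l\ge0,
\end{equation}
where $Y,Y',Y_1,\dots,Y_l$ are invariant vector fields.
\end{defn}

\begin{lem}\label{le:inv}
The space $\fh$ is self-adjoint. It is preserved by the groups $e^{s\n_v}$ and by $\ad h$ for all $h\in\fh\cap\B$.
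\end{lem}

\begin{proof}
The elements \eqref{gens} are skew-adjoint. Their span is a Lie algebra, because $\ad F(Y,Y')=[\n_Y,\n_{Y'}]-\n_{[Y,Y']}$ and $\ad(\n_Yb)=[\n_Y,\ad b]$. By continuity, bracketing with any of them preserves $\fh$. So for $h\in\fh\cap\B$ the bounded operator $\ad h$ maps a dense subspace of $\fh$ into $\fh$, and therefore preserves $\fh$.

The span of \eqref{gens} is stable under $\n_v$, so it remains to show that it consists of analytic vectors for $\n_v$. Let $\mathsf L=\iota_{X_v}\D_\n+\D_\n\iota_{X_v}$. It commutes with the Hodge operator and with contraction by invariant vector fields. Since $[\mathsf L,\D_\n]=\ad(\iota_{X_v}F)$,
\begin{equation}\label{comm}
\mathsf L^l\D_\n b=\D_\n\mathsf L^lb+\sum_{j=1}^l\binom lj[\iota_{X_v}\mathsf L^{j-1}F\wedge\mathsf L^{l-j}b].
\end{equation}
Take $b=F$, $s\ge10$ and $f_l=\|\mathsf L^lF\|_s/l!$. The Bianchi identity and the elliptic estimate for $\D_\n$ on self-dual forms give $f_{l+1}\le C(f_l+\sum_{j=1}^lf_{j-1}f_{l-j})$. Thus $\sum f_lx^l$ is majorised by the analytic solution of $y=f_0+Cx(y+xy^2)$.

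So $b=F$ obeys bounds $\|\mathsf L^lb\|_s\le C_s^{l+1}l!$ for all $s$. This property passes to contractions of $b$ and, by \eqref{comm}, to $\D_\n b$. Hence it holds for all the elements \eqref{gens}.
\end{proof}

On a tube with $z=(0,0)$ we may use the \emph{radial gauge}, obtained by parallel transport along the rays of $\R^2$. Then $p$ is constant and $\n=\n^0+a$, where $\n^0=\D+A_j\,\D\varphi^j$ is independent of $x$ and
\begin{equation}\label{rad}
a_\mu(x)=\int_0^1 s^{\varepsilon_\mu}\,F(x^i\p_{x^i},\p_\mu)(sx)\,\D s .
\end{equation}
Here the coefficients $x^i$ are held fixed, and $\varepsilon_\mu$ is $1$ for the $x$-directions and $0$ for the $\varphi$-directions.

\begin{prop}\label{pr:par}
In the radial gauge, $a$ takes values in $\fh_z$, and $\fh_{(x,0)}=\fh_z$ for all $x$.
\end{prop}

\begin{proof}
Let $\Pi$ be the projection onto $\fh_z$ and put $G=(1-\Pi)F$. The Taylor coefficients of $F$ at $x=0$ are covariant derivatives, so $G$ vanishes there to infinite order. Write $|\cdot|$ for the norm of $\cH$. By Lemmas~\ref{le:band} and~\ref{le:inv}, on bounded subsets of $\B$ we have
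\[
|(1-\Pi)[b,b']|\le C\big(|(1-\Pi)b|+|(1-\Pi)b'|\big).
\]
As $F$ is closed and coclosed, $g^{\mu\nu}\n_\mu\n_\nu F_{\alpha\beta}$ is a combination, with invariant coefficients, of components of $F$, $\n F$ and $[F,F]$. Substitute $\n=\n^0+\ad a$ and apply $1-\Pi$, which commutes with $\n^0$. Extend $G$ by $G(x,\varphi)=\sigma_\varphi G(x)$ to an $\cH$-valued function of $y=(x,\varphi)\in\R^4$. Then $f=|G|+|\p G|$ is independent of $\varphi$, and \eqref{rad} gives
\begin{equation}\label{ineq}
|\Delta G|(y)\le Cf(y)+C\int_0^1f(sy)\,\D s,\qquad\Delta=g^{\mu\nu}\p_\mu\p_\nu .
\end{equation}

We use the Carleman estimate of \cite{EV}, in the form of \cite[Thm.~2.1]{NRT}. Let $|y|$ be the norm given by $g(0)$. On any fixed ball about $0$ there is a weight $w$, increasing in $|y|$ and comparable to $|y|$, such that
\[
\int\big(\alpha w^{1-2\alpha}|\p\psi|^2+\alpha^3w^{-1-2\alpha}|\psi|^2\big)\le C\int w^{2-2\alpha}|\Delta\psi|^2
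\]
for all large $\alpha$ and all smooth $\psi$ with compact support in the punctured ball. By summing over components and cutting off, it extends to $\cH$-valued functions vanishing to infinite order at $0$.

Apply it to $\chi G$, where the cut-off $\chi$ equals $1$ on $B=\{|y|\le r\}$. Since $w(sy)\le\min(1,Cs)\,w(y)$, for $\alpha\ge3$ the operators $f\mapsto f(s\,\cdot)$, $0<s\le 1$, are uniformly bounded on $L^2(B,w^{2-2\alpha}\D y)$. So \eqref{ineq} gives
\[
(\alpha-C)\int_Bw^{2-2\alpha}f^2\le C\,w(r)^{2-2\alpha}.
\]
Letting $\alpha\to\infty$ we find $G=0$ on $B$. Thus $F$, $a$ and all covariant derivatives of $F$ take values in $\fh_z$ on $B$.

The radius of $B$ can be chosen locally uniformly in the centre. Hence parallel transport along any short segment maps the holonomy algebra at either end into that at the other. Subdividing a ray now proves the proposition.
\end{proof}

\section{Generic Invariant Metrics}\label{se:gen}

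We now show that, for a generic metric, obstructions are orthogonal to the holonomy algebra. Again $\theta$ is arbitrary. In this section $\E$ is fixed, $F$ denotes the trace-free part of the curvature, and we allow all connections for which this part is self-dual. Scalar forms may then be added to $\n$ freely.

\subsection{The first variation}
Given a metric $g$, the nearby invariant conformal classes correspond to small invariant bundle maps $\mu:\Lambda^+\to\Lambda^-$. The new self-dual and anti-self-dual forms are the graphs of $\mu$ and $\mu^*$ \cite[\S1.1]{DK}. Up to gauge, the solutions near $\n$ are therefore the zeros of
\[
\Psi(\mu,a)=(P_--\mu P_+)F(\n+a),\qquad a\in\Omega^1_0,\quad \D_\n^*a=0 .
\]
We work in $H^s$, with $\mu$ in $C^s$, for some large $s$.

We shall use the following observation. Let $\cF(\mu,x)$ be a $C^1$ map of Banach spaces whose derivative in $x$ at a given zero has closed range and finite-dimensional kernel, and let $\mathrm{pr}$ be a projection onto that kernel. Then nearby zeros satisfy
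\begin{equation}\label{proper}
\|x-x'\|\le C\big(\|\mathrm{pr}(x-x')\|+\|\mu-\mu'\|\big).
\end{equation}
So the projection to $\mu$ is proper on the zeros in a small closed neighbourhood. Also, the sets of data considered below are separable and metrisable. To show that such a set projects to a meagre set of metrics, it is thus enough to find a neighbourhood of each of its points with nowhere dense projection.

\begin{lem}\label{le:base}
For a residual set of metrics, every solution $\n$ and every $\phi\in H^2_\n$ satisfy $\tau(\phi_{\alpha\beta}F_{\mu\nu})=0$ everywhere.
\end{lem}

\begin{proof}
The elements of $H^2_\n$ with this property form the subspace $Z$ orthogonal to $\eta F$ for all invariant $\eta:\Lambda^+\to\Lambda^-$. Fix an integer $c$ and consider the pairs $(g,\n)$ with $\dim Z=c<\dim H^2_\n$. At one of them, choose a finite-dimensional space $H$ of maps $\eta$ such that $(\eta,a)\mapsto P_-\D_\n a-\eta F$ has image $Z^\perp$. Let $\pi$ be the projection onto $Z^\perp$.

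For small $\mu$, the small solutions $(\eta,a)$ of $\pi\Psi(\mu+\eta,a)=0$ form a finite-dimensional manifold. The critical points of its projection to $H$ are those where $\pi\p_a\Psi$ is not onto. They include every zero of $\Psi$ whose obstruction space has dimension greater than $c$.

Consider the parameters $\mu$ admitting a zero of $\Psi$, in a small closed neighbourhood, at which $\pi\p_a\Psi$ is not onto. This set is closed by \eqref{proper}. By Sard's theorem it meets every translate of $H$ in a null set. So it is nowhere dense.
\end{proof}

\subsection{Oscillating perturbations}
Let $X$ be an invariant vector field on an invariant open set, with $X,X_1,X_2$ everywhere independent. For $\phi\in H^2_\n$ define invariant functions
\[
I_l:=\tau\Big(\phi(X,X_1)\,\n_X^l\big(F(X,X_1)\big)\Big),\qquad l\ge0 .
\]

\begin{lem}\label{le:step}
For each $X$ and $l$, the metrics admitting a pair $(\n,\phi)$ with $I_l\equiv0$ and $I_{l+1}\not\equiv0$ form a meagre set.
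\end{lem}

\begin{proof}
Fix such a triple $(g,\n,\phi)$. On a small tube $O$ where $I_{l+1}$ has no zeros, choose coordinates $x^0,\dots,x^3$ with $X=\p_1$, $X_1=\p_2$, $X_2=\p_3$. In this proof subscripts refer to these coordinates, so $I_l=\tau(\phi_{12}\n_1^lF_{12})$. For $a\in\Omega^1_0$ and anti-self-dual $\phi'\in\Omega^2_0$, put
\[
\cF(\mu,a,\phi')=\Big(\Psi(\mu,a),\ \D^*_\n a,\ \D_{\n+a}(\phi'+\mu^*\phi'),\ I_l(\n+a,\phi'+\mu^*\phi')|_O\Big),
\]
with last entry in $L^2(O)$. Up to gauge, all nearby triples are zeros of $\cF$. In the variables $x=(a,\phi')$, the first three entries have a linearisation with injective symbol. Hence $\p_x\cF$ has closed range and a kernel of finite dimension $K$.

It suffices to find a space $H$ of smooth maps $\eta$, of dimension $K+1$, such that $\D\cF(\eta,\dot x)=0$ with $\eta\in H$ forces $\eta=0$. Indeed, nearby zeros $(\mu+\eta,x)$ and $(\mu+\eta',x')$ then obey $\|\eta-\eta'\|\le C\|\mathrm{pr}(x-x')\|$. The closed set of parameters admitting a nearby zero thus meets each translate of $H$ in a Lipschitz image of a subset of $\R^K$, and so is nowhere dense.

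Let $a$ and $\psi$ be the variations of the connection and of $\phi'+\mu^*\phi'$. The equation $\D\cF=0$ implies
\begin{equation}\label{lin}
P_-\D_\n a=\eta F,\qquad \beta\wedge\psi=-\eta\beta\wedge\phi\quad(\beta\in\Lambda^+),\qquad \D_\n\psi+[a\wedge\phi]=0,
\end{equation}
together with $\dot I_l(a,\psi)=0$ on $O$. The linearisation $\dot I_l$ differentiates its arguments only in the directions $x^1,x^2$. It vanishes on infinitesimal gauge transformations.

Choose $K+1$ invariant cut-off functions with disjoint supports in $O$, each equal to $1$ on some open set. For $\chi$ in their span put $J_\chi=\tau(\phi_{12}\n_1^{l+1}(\chi F_{12}))$. Since $I_{l+1}$ has no zeros, $\chi\mapsto J_\chi$ is injective. Let $b=\chi\phi_{13}\,\D x^3$, and choose a one-form $c$, linear in $\chi$ and compactly supported in $O$, with $P_+(\D x^0\wedge c)=-P_+\D_\n b$. For large $\nu$ put $\sfs=\nu^{-1}\sin(\nu x^0)$ and
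\begin{gather*}
\eta_\chi(\beta)=\chi\cos(\nu x^0)\,\beta_{12}\,P_-(\D x^0\wedge\D x^2),\\
a_\nu=\sfs\,\chi F_{12}\,\D x^2,\qquad \psi_\nu=\D_\n(\sfs b)+\sfs\,\D x^0\wedge c .
\end{gather*}
The second equation in \eqref{lin} holds exactly: both sides are $\chi\cos(\nu x^0)\beta_{12}\phi_{13}$ times $\D x^0\wedge\dots\wedge\D x^3$. The errors in the other two are $\sfs$ times smooth forms independent of $\nu$, so they are $O(\nu^{-2})$ in $H^{-1}$. Since $(a_\nu)_1=0$ and $(\psi_\nu)_{12}=0$, we have
\[
\dot I_l(a_\nu,\psi_\nu)=\sfs\,J_\chi .
\]

We claim that $H=\{\eta_\chi\}$ works for large $\nu$. If not, then along a sequence $\nu\to\infty$ there are $\chi$ with $\|J_\chi\|_{L^2}=1$ and solutions $(a,\psi)$ of \eqref{lin} with $\dot I_l(a,\psi)=0$. The form $\psi-\psi_\nu$ is anti-self-dual. By the elliptic estimate,
\[
(a-a_\nu,\psi-\psi_\nu)=(\D_\n\xi,[\phi,\xi])+e+r,\qquad\|r\|_{L^2}=O(\nu^{-2}),
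\]
where $e$ lies in the fixed finite-dimensional space of homogeneous solutions in Coulomb gauge. Therefore
\[
\sfs J_\chi+\dot I_l(e)+\dot I_l(r)=0\qquad\text{on }O.
\]
Pairing with finitely many fixed test functions shows that $\dot I_l(e)=O(\nu^{-2})$. Now pair with $\sin(\nu x^0)J_\chi$. The first term gives $(2\nu)^{-1}+o(\nu^{-1})$. The third gives $O(\nu^{-2})$, because integration by parts in $x^1,x^2$ does not differentiate $\sin(\nu x^0)$. This is a contradiction.
\end{proof}

\begin{thm}\label{th:orth}
For every $\theta$ there is a residual set of invariant metrics with the following property. For every module, every instanton $\n$, every $\phi\in H^2_\n$ and every $z\in M^\circ$, the components of $\phi(z)$ are orthogonal to $\fh_z$.
\end{thm}

\begin{proof}
Cover $M^\circ$ by countably many tubes. On each, consider the invariant vector fields $X$ whose coefficients are rational polynomials in $x$, restricted to the set where they are transverse to the orbits. By Lemmas~\ref{le:base} and~\ref{le:step}, for a residual set of metrics all the functions $I_l$ vanish, for all these $X$ and all modules. As $I_l(z)$ is polynomial in a finite jet of $X$, it then vanishes for every invariant $X$.

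Let $v(s)$ be a polynomial path in $\R^4$ with $v(0)$ transverse to the orbit of $z$. To any given order, $v$ is the velocity of an integral curve through $z$ of some $X$. Expanding parallel transport along this curve gives the identity of formal series in $s$
\[
\sum_{l\ge0}\ c_{\alpha\mu_1\dots\mu_l\beta}\ v^\alpha(0)v^\beta(s)\int_{0<s_1<\dots<s_l<s}v^{\mu_1}(s_1)\cdots v^{\mu_l}(s_l)=0,
\]
where $c_{\alpha\mu_1\dots\mu_l\beta}=\tau\big(\phi(\p_\alpha,X_1)\n_{\mu_1}\cdots\n_{\mu_l}F(\p_\beta,X_1)\big)(z)$ and repeated indices are summed.

By scaling $v$, the term of each length $l$ vanishes separately. It is a polynomial in $s$, so we may set $s=1$, and the identity then extends to all continuous $v$. The values $v(0),v(1)$ can be changed with arbitrarily small effect on the integrals. Moreover, iterated integrals are linearly independent \cite{Chen}: take $v=y_j\p_{\mu_j}$ on the $j$-th of $l$ consecutive intervals and extract the coefficient of $y_1\cdots y_l$. So all the coefficients $c$ vanish.

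Finally, contraction with $X_1(z)\neq0$ is injective on $\Lambda^+$ and on $\Lambda^-$. Hence all components of $\phi$ and $F$ are combinations, with invariant coefficients, of those which occur in $c$.
\end{proof}

\section{Holonomy over Irrational Noncommutative Tori}\label{se:irr}

From now on $\theta$ is irrational, so that $R$ is a factor of type $\mathrm{II}_1$ and $m\mapsto t(m)$ is injective. Our aim in this section is to show that $\fh=L^2(R)$ for a primitive instanton. The idea is that Lie brackets of elements of high frequency carry phases $e^{2\pi\ii\theta\,m\wedge m'}$, and that by comparing different phases one recovers the associative product.

Fix $z\in M^\circ$. Put $\fh_0=\fh\ominus\C p$ and let $\fk$ be the Lie algebra of skew-adjoint elements of $\fh_0\cap\B$. The letter $D$ will denote one of the derivations $\n_v$ or $\ad h$, $h\in\fk$. Thus $D=\delta_v+\ad A_D$ for some $v\in\R^2$ and $A_D\in\cS$. A closed subspace of $L^2(R)$, or a unital von Neumann subalgebra of $R$, is \emph{invariant} if it is preserved by all the groups $e^{sD}$. By Lemma~\ref{le:band}, smooth elements are dense in it.

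\subsection{Symmetries}
Let $V=pL^2(\cT)^N$. On $V$ we have the left action of $R$, the operators $\n^V_j=\delta_j+A_j$, and the right multiplications $\sfr_m$ by $U^m$, which generate the commutant of $R$. A bounded operator $S$ on $V$ has \emph{label} $(t,c)\in T\times\R^2$ if
\[
S\sfr_m=e^{2\pi\ii m\cdot t}\sfr_mS,\qquad e^{s\n^V_j}Se^{-s\n^V_j}=e^{2\pi\ii sc_j}S .
\]
This means that $S=u\sigma_t$ with $\delta_ju+A_ju-u\sigma_t(A_j)=2\pi\ii c_ju$; in particular $u$ is smooth. A \emph{symmetry} is a labelled unitary which commutes with $\fk$. The \emph{trivial} symmetries are the multiples of the $\sfr_m$. Their labels $(t(m),m)$ form a discrete cocompact subgroup $\Gamma$ of $T\times\R^2$.

Up to and including Proposition~\ref{pr:full} we make the assumption
\begin{equation}\label{H}\tag{H}
\begin{gathered}
\text{all symmetries are trivial, and $R$ has no invariant subalgebra}\\
\text{isomorphic to $\Mat_l(\C)$ with $l\ge2$.}
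\end{gathered}
\end{equation}

\begin{lem}\label{le:gen}
The von Neumann algebra $\cN$ generated by $p$ and $\fk$ is $R$.
\end{lem}

\begin{proof}
The two flows $\mathrm{Ad}\,e^{s\n^V_j}$ preserve $\cN$ and its commutant $\cN'$ on $V$. Since $[\n^V_1,\n^V_2]\in\cN$, conjugation by $e^{s\n^V_1}$ changes $\n^V_2$ by an element of $\cN$. So the flows commute on $\cN'$. Together with the $\mathrm{Ad}\,\sfr_m$ they define an action of $\Z^2\times\R^2$ on $\cN'$, whose eigenoperators are the labelled operators.

If $S\in\cN'$ is labelled, the unitaries $e^{\ii sS^*S}$ and $e^{\ii sSS^*}$ are symmetries with label $0$, hence scalars. So $S$ is a multiple of a symmetry, and thus of some $\sfr_m$.

Let $\gamma$ belong to the Arveson spectrum of the action \cite[\S8.1]{Ped}. Choose $S_i\in\cN'$ of norm one with spectra in compact neighbourhoods shrinking to $\gamma$. The commutators $[\n^V_j,S_i]$ are uniformly bounded. Extending $S_i$ by zero to $L^2(\cT)^N=\ell^2(\Z^2)\otimes\C^N$, so are the $[\delta_j,S_i]$. Hence each $S_i$ is within $\frac12$ of its Fej\'er mean, for the action $\mathrm{Ad}\,\sigma_t$, of a fixed order. It follows that $S_i$ has a matrix entry of norm at least $\ep$ within distance $r$ of the diagonal, with $\ep,r>0$ independent of $i$.

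Conjugating by some $\sfr_m$, which preserves spectra, we move this entry into the column $0$. A weak limit point of the $S_i$ is then a non-zero eigenoperator for $\gamma$. So the spectrum corresponds to the discrete set $\Gamma$, and elements of compact spectrum are finite sums of eigenoperators. Such elements are weakly dense. Thus $\cN'$ is generated by the $\sfr_m$, and $\cN=R$.
\end{proof}

\begin{lem}\label{le:outer}
Let $0\ne v\in\R^2$. If $\n_v$ is bounded on $L^2(Q)$ for an invariant subfactor $Q\subseteq R$, then $Q$ is finite-dimensional. Moreover, there is no $b\in\B$ with $\n_vh=[b,h]$ for all $h\in\fk$.
\end{lem}

\begin{proof}
If $v'$ is independent of $v$, then $\n_{v'}$ has compact resolvent on $L^2(Q)$. Let $e$ be a minimal projection of its finite-dimensional fixed algebra. The flow on $eQe$ is ergodic, so its eigenvectors are multiples of unitaries and its eigenvalues are simple and form a group. This group is discrete, hence cyclic. So the factor $eQe$ is commutative, $e$ is minimal in $Q$, and $Q$ is finite-dimensional.

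For the second claim we may take $b$ skew-adjoint. The flow generated by $\n_v-\ad b$ fixes $\fk$, hence all of $R$ by Lemma~\ref{le:gen}. This contradicts the first claim for $Q=R$.
\end{proof}

The common kernel of $\n_1,\n_2$ is finite-dimensional. By Lemma~\ref{le:gen} we may therefore fix a finite family $(D_j)$, containing $\n_1,\n_2$, whose common kernel in $L^2(R)$ is $\C p$. The operator $L=-\sum D_j^2$ is elliptic and commutes with the projections onto invariant subspaces.

\subsection{Limits at high frequency}
Let $Y\ne0$ be an invariant subspace, with projection $\Pi$. For a function $f$ on $\R^2$ and $r\ge1$ we write $f_r(m)=f(m/r)$, and use the same symbol for the operator $\sum f_r(m)\sfe_m$. Put
\[
w(\xi)=(1+|\xi|^2)^{-2},\qquad\rho(m)=\|\Pi\sfe_m\|_{HS}^2,\qquad Z_r=\Tr(w_r\Pi)=\sum_mw_r(m)\rho(m).
\]
Note that $w_r(m)\le C(1+|m-m'|)^4w_r(m')$ uniformly in $r$.

\begin{lem}\label{le:mass}
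There are $\ep_0,C>0$, depending only on bounds for $A_1,A_2$, such that the set $\Sigma=\Sigma(Y)=\{m~|~\rho(m)\ge\ep_0\}$ satisfies $Z_r\le C\sum_{m\in\Sigma}w_r(m)$ for all $r\geq 1$. In particular $\Sigma$ is non-empty, and it is infinite if $\dim Y=\infty$.
\end{lem}

\begin{proof}
We have $Z_r=\sum_{m,m'}w_r(m)\|\Pi_{m'm}\|^2_{HS}$. Since $w_r^{-1/2}(\ad A_j)w_r^{1/2}$ is uniformly bounded,
\[
4\pi^2\sum_{m,m'}w_r(m)|m-m'|^2\|\Pi_{m'm}\|_{HS}^2=\sum_j\|[\ad A_j,\Pi]w_r^{1/2}\|^2_{HS}\le CZ_r .
\]
So for a fixed large $r_0$, the terms with $|m-m'|>r_0$ contribute at most $Z_r/4$. As $\|\Pi_{m'm}\|^2_{HS}\le\rho(m)\rho(m')$, the other terms with $m'\notin\Sigma$ contribute at most $\ep_0(2r_0+1)^2Z_r$, which is at most $Z_r/4$ for small $\ep_0$. The rest is at most $C\sum_\Sigma w_r$.
\end{proof}

We next pass to limit operators. Fix a free ultrafilter $\omega$, along which limits of sequences will be taken. The projections $\Pi^m:a\mapsto U^{-m}\Pi(U^ma)$ are uniformly banded. The \emph{type} $(t(m),\Pi^m)$ of $m$ ranges over a compact metrisable space, with entrywise convergence in the second factor. So a sequence $\bfm=(m_i)$ has a type $(t(\bfm),\Pi^\bfm)$, where $\Pi^\bfm$ is a banded projection and $\Pi^{m_i}a\to\Pi^\bfm a$ in $\cS$ for $a\in\cS$. In the tracial ultrapower $\sfM^\omega$ we set
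\[
U^\bfm=(U^{m_i}),\qquad Y_\bfm=U^\bfm\,\Pi^\bfm\cS .
\]
Equivalently, $Y_\bfm$ consists of the classes of sequences $U^{m_i}a_i\in Y$ with $a_i$ convergent in $\cS$. Hence $Y_\bfm$ is unchanged when a constant is added to $\bfm$. If the smooth part of $Y$ is closed under adjoints, products or brackets, then respectively
\[
Y_\bfm^*=Y_{-\bfm},\qquad Y_\bfm Y_{\bfm'}\subseteq Y_{\bfm+\bfm'},\qquad[Y_\bfm,Y_{\bfm'}]\subseteq Y_{\bfm+\bfm'} .
\]
If $\bfm$ lies in $\Sigma$ then $Y_\bfm\ne0$. If $\bfm,\bfm'$ have the same type, then
\begin{equation}\label{W}
W:=U^{\bfm'}U^{-\bfm}\ \text{ commutes with }\sfM,\qquad Y_{\bfm'}=WY_\bfm .
\end{equation}

For $t\in T$ put $D^ta=\delta_va+\sigma_t(A_D)a-aA_D$. Conjugating $D$ by left multiplication by $U^m$ gives $D^{t(m)}$ plus an imaginary scalar. So $\Pi^m$ commutes with $D^{t(m)}$, and the same holds for sequences. We let $e^{sD}$ act on $U^\bfm\cS$ by $U^\bfm a\mapsto U^\bfm\exp(sD^{t(\bfm)})a$. This action preserves $Y_\bfm$, and the products $x^*y,\,xy^*\in\cS$ are equivariant for it.

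\begin{lem}\label{le:lin}
Let $\bfd$ be a sequence of non-zero vectors with $t(\bfd)=0$ and $\Pi^\bfd p\ne0$. Then there are smooth $x_i\in Y$, a unit vector $v\in\R^2$ and $b\in\B$ such that
\[
U^{-d_i}[y,x_i]\to\n_vy-[b,y]\quad\text{in }\cS,\qquad\text{for all }y\in\B .
\]
\end{lem}

\begin{proof}
The operators $L^ta=-\sum(D_j^t)^2a+a-\sigma_t(p)ap$ on $\cH$ form a smooth family of self-adjoint elliptic operators. The kernel of $L^0$ is $\C p$. So for small $t$ the lowest eigenvalue is simple, with an eigenvector $q_t\in\cS$ depending smoothly on $t$ and $q_0=p$.

Write $t_i=t(d_i)$, which is small and non-zero. Since $\Pi^{d_i}$ commutes with $L^{t_i}$, it either fixes or kills $q_{t_i}$. As $\Pi^\bfd p\neq0$, it fixes $q_{t_i}$ for almost all $i$. Put $x_i=|t_i|^{-1}U^{d_i}q_{t_i}$ and $v=\lim t_i/|t_i|$. With $\dot q$ the derivative of $q_t$ at $0$ in the direction $v$,
\[
U^{-d_i}[y,x_i]=|t_i|^{-1}\big(\sigma_{t_i}(y)q_{t_i}-q_{t_i}y\big)\to\delta_vy+[y,\dot q].
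\]
The limit lies in $\B$, so we may take $b=p(A_v+\dot q)p$.
\end{proof}

\begin{lem}\label{le:sub}
The only invariant subalgebras of $R$ are $\C p$ and $R$. The space $\fh_0$ has no non-zero proper self-adjoint invariant subspace.
\end{lem}

\begin{proof}
Let $P\ne\C p$ be an invariant subalgebra, $E_P$ the conditional expectation and $Q=P'\cap R$, which is also invariant. For $h\in\fk$ and $a\in P$ we have $[h,a]=E_P[h,a]=[E_Ph,a]$, so $h-E_Ph\in Q$. By Lemma~\ref{le:gen}, $P$ and $Q$ generate $R$, and so both are factors. By \eqref{H}, $P$ is infinite-dimensional.

Take $Y=L^2(P)$. Since $\Sigma(Y)$ is infinite, it contains sequences $\bfm,\bfm'$ of the same type with $d_i=m_i'-m_i\ne0$. For $0\neq x\in Y_\bfm$, Eq.~\eqref{W} gives $Wxx^*\in Y_\bfd$. As $xx^*$ is not orthogonal to $p$, Lemma~\ref{le:lin} applies. The elements $x_i$ commute with $Q$, so $\n_v=\ad b$ on $Q\cap\B$. By Lemma~\ref{le:outer} and \eqref{H}, $Q=\C p$, whence $P=R$.

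If $\fh_0$ were an orthogonal sum of two non-zero self-adjoint invariant subspaces, their smooth parts would be commuting ideals. Each would generate $R$, which is absurd.
\end{proof}

\begin{lem}\label{le:lim}
\begin{enumerate}[\rm(i)]
\item Let $0\ne Y'\subseteq pU^\bfm\cS p$ be a subspace preserved by all $e^{sD}$. Either $Y'^*Y'$ and $Y'Y'^*$ both generate $R$, or $Y'=\C\, U^\bfd p$ with $t(\bfd)=0$ and $\bfd-\bfm$ constant.
\item For $Y'=(\fh_0)_\bfm$ the second case does not occur.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If one of the two sets fails to generate $R$, it consists of scalars, by Lemma~\ref{le:sub}. As $p\sfM^\omega p$ is finite, $Y'$ is then spanned by one unitary $x$. For $h\in\fk$, $[h,x]$ is a multiple of $x$ and $\tau(x^*[h,x])=0$. So $x$ commutes with $\fk$, and hence with $R$.

Write $x=U^\bfm a$ and $t=t(\bfm)$. The operator $S\xi=\sigma_{-t}(a\xi)$ on $V$ commutes with $R$, so it is right multiplication by some $\sum s_jU^j$. The relation $S\sfr_m=e^{-2\pi\ii m\cdot t}\sfr_mS$ forces $s_j=0$ unless $t(j)=-t$. Hence $a$ is a multiple of $U^jp$ for this $j$, and we take $\bfd=\bfm+j$.

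(ii) Since $p\notin\fh_0$, we would have $d_i\ne0$ for almost all $i$. For $h\in\fk$, Lemma~\ref{le:lin} gives $U^\bfd(\n_vh-[b,h])\in(\fh_0)_\bfd=\C\, U^\bfd p$. Taking traces, $\n_vh=[b,h]$, contrary to Lemma~\ref{le:outer}.
\end{proof}

\subsection{Growth of the holonomy algebra}
We now take $Y=\fh_0$ and show that its frequencies grow faster than linearly. The proof adapts the classical argument that the derivations of a Lie algebra with non-degenerate Killing form are inner.

\begin{lem}\label{le:growth}
There is $c>0$ such that $\sum_{m\in\Sigma}w_r(m)\ge c\,r^{3/2}$ for all large $r$.
\end{lem}

\begin{proof}
There are $h_1,\dots,h_l\in\fk$ such that, for all $m\in\Sigma$,
\[
\sum_{j\le l}\ \sum_{|m'-m|\le l}\|(\ad h_j)\Pi\sfe_{m'}\|^2_{HS}\ge1/l .
\]
Otherwise, using a dense sequence $(h_j)$, we find $\bfm$ in $\Sigma$ such that $Y_\bfm$ commutes with $\fk$. Then so does $Y_\bfm^*Y_\bfm$, contrary to Lemma~\ref{le:lim}. By Lemma~\ref{le:mass}, the quantity
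\[
K_r=-\sum_{j\le l}\Tr\big(w_r(\ad h_j)^2\Pi\big)
\]
is therefore comparable to both $Z_r$ and $\sum_\Sigma w_r$. It suffices to prove that
\begin{equation}\label{ode}
2K_r-r\,\frac{\D K_r}{\D r}=o(Z_r)\qquad\text{as }r\to\infty .
\end{equation}

Fix a sequence $r\to\infty$. If the entries of an operator $B$ are bounded by $w_r(m)$ times a fixed rapidly decreasing function of $m-m'$, then $|\Tr(B\Pi)|\le CZ_r$, because $\|\Pi_{m'm}\|_{HS}\le\rho(m)+\rho(m')$. For a real function $\psi$ with $|\psi|+|\p\psi|\le Cw$ we may thus define a continuous bilinear form on $\cS$ by
\[
\kappa_\psi(a,b)=\lim Z_r^{-1}\Tr(\psi_r\,\ad a\,\ad b\ \Pi).
\]
For banded $B$ and summable $f_r$ we have
\begin{equation}\label{cyc}
\Tr(f_r[D,B]\Pi)=\Tr([f_r,\ad A_D]B\Pi),
\end{equation}
since $D$ commutes with $\Pi$ and $[\delta_v,B\Pi]$ has zero diagonal. Taking $f=\psi$, the right-hand side is $O(Z_r/r)$. Hence $\kappa_\psi(Da,b)=-\kappa_\psi(a,Db)$, and $\kappa_\psi$ is symmetric on $\fk$. It is also real on $\fk$, since $\kappa_\psi(h,h)$ is real.

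It follows that distinct eigenspaces of $L$ in $\fk$ are $\kappa_\psi$-orthogonal, so $\kappa_\psi$ is diagonal in an orthonormal basis of eigenvectors. By invariance, the basis vectors with a given diagonal value span an invariant subspace. Lemma~\ref{le:sub} now shows that $\kappa_\psi=\varkappa(\psi)\la\cdot,\cdot\ra$ on $\fk$, for a real number $\varkappa(\psi)$.

Let $f$ be $\xi_1w$ or $\xi_2w$. Then $f_r$ is summable, and the first and second derivatives of $f$ are $O(w)$. By Taylor's formula, $2\pi\ii r[f_r,\ad a]$ equals $\sum_{\alpha=1}^2(\p_\alpha f)_r\ad(\delta_\alpha a)$, up to an operator whose entries are $O(w_r/r)$ with rapid off-diagonal decay. Suppose that $y_j\in\fk$ and $\sum_jD_jy_j=0$, for some finite family of derivations $D_j$. Applying \eqref{cyc} with $D=D_j$ and $B=\ad y_j$, and summing, we get
\[
\sum_{j,\alpha}\kappa_{\p_\alpha f}(\delta_\alpha A_{D_j},y_j)=0 .
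\]
Now $\delta_vA_D=c_v(D)+DA_v$, where $c_v(\ad h)=\n_vh$ and $c_v(\n_{v'})$ is the curvature of $\D+A$ on $(X_v,X_{v'})$. The terms $D_jA_\alpha$ sum to zero by invariance of $\kappa$. In the remaining terms the curvature may be replaced by the trace-free part of its $p$-corner, so that $c_v(D)\in\fk$. With $v_\alpha=\varkappa(\p_\alpha f)$ we obtain
\begin{equation}\label{ann}
\sum_j\la c_v(D_j),y_j\ra=0\qquad\text{whenever}\quad\sum_jD_jy_j=0 .
\end{equation}

Take any finite family $(D_j)$ containing the one which defines $L$. Solve $\sum D_j^2b=\sum D_jc_v(D_j)$ for $b\in\fk$ and apply \eqref{ann} to $y_j=c_v(D_j)-D_jb$. This gives $\sum\|y_j\|^2=0$. The element $b$ is unchanged when the family is enlarged, so $\n_vh=[h,b]$ for all $h\in\fk$. By Lemma~\ref{le:outer}, $v=0$.

Thus $\varkappa$ vanishes on $\p_1(\xi_1w)+\p_2(\xi_2w)=2w+\xi\cdot\p w$. As the sequence $r$ was arbitrary, this is \eqref{ode}.
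\end{proof}

\begin{lem}\label{le:pair}
There are sequences $\bfm,\bfm'$ in $\Sigma$ of the same type such that $\lambda=\lim e^{2\pi\ii\theta\,m_i\wedge m_i'}$ satisfies $\lambda^2\ne1$.
\end{lem}

\begin{proof}
If not, compactness gives a finite partition of $\Sigma$ such that $\mathrm{Re}\,e^{4\pi\ii\theta\,m\wedge m'}\ge\frac12$ whenever $m,m'$ lie in the same part. Let $q$ be the denominator of a continued fraction convergent of $2\theta$. Then $q$ consecutive multiples of $2\theta$ are $(2q)^{-1}$-separated modulo $1$.

The large sieve inequality \cite{MV} states that a matrix $(e^{2\pi\ii x_jj'})$, with $j'$ running through $q$ consecutive integers and the $x_j$ being $\delta$-separated modulo $1$, has squared norm at most $q+\delta^{-1}$. On a $q\times q$ square in $\Z^2$, the matrix $(e^{4\pi\ii\theta\,m\wedge m'})$ is, up to a permutation of columns, a tensor product of two such matrices. So its norm is at most $3q$.

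Testing on characteristic functions, each part has at most $6q$ points in each such square. Hence $\sum_\Sigma w_q=O(q)$ for arbitrarily large $q$, contrary to Lemma~\ref{le:growth}.
\end{proof}

\subsection{Fullness of the holonomy}
\begin{prop}\label{pr:full}
Under the assumption \eqref{H} we have $\fh=L^2(R)$.
\end{prop}

\begin{proof}
Keep $Y=\fh_0$. Take $\bfm,\bfm'$ as in Lemma~\ref{le:pair} and $W$ as in \eqref{W}. Then $xW=\lambda Wx$ for $x\in Y_\bfm$. For $x,y\in Y_\bfm$, both
\[
[Wx,y]=W(xy-\lambda yx)\qquad\text{and}\qquad[x,Wy]=W(\lambda xy-yx)
\]
lie in $Y_{\bfm+\bfm'}$. Since $\lambda^2\ne1$, so does $Wxy$. For a third element $a\in Y_\bfm$ we get
\begin{align*}
[a^*,Wxy]&=W(\bar\lambda a^*xy-xya^*)\in WY_\bfm,\\
[(Wa)^*,Wxy]&=a^*xy-\bar\lambda xya^*\in Y_\bfm .
\end{align*}
Using $\lambda^2\neq1$ again, $a^*xy$ and $xya^*$ lie in $Y_\bfm$. By Lemma~\ref{le:lim}, the $L^2$-closure of $Y_\bfm$ is therefore an $R$-bimodule.

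Let $b=b^*\in\B$ be orthogonal to $\fh$. For $x,y\in Y_\bfm$ we have $[x^*,y]\in\fh$, so $0=\tau(b[x^*,y])=\tau(x^*[y,b])$. Since $[y,b]$ lies in the closure of $Y_\bfm$, it vanishes. Thus $b$ commutes with $Y_\bfm^*Y_\bfm$, hence with $R$. Being orthogonal to $p$, it is zero. By Lemma~\ref{le:band}, such elements span a dense subspace of $L^2(R)\ominus\fh$.
\end{proof}

\begin{thm}\label{th:full}
Let $\theta$ be irrational. For an instanton on $M_\theta$, with respect to any invariant metric, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item it is primitive;
\item there is a tube on which it is neither symmetric nor decomposable;
\item $\fh_z=L^2(R_z)$ for one, and hence every, $z\in M^\circ$.
\end{enumerate}
\end{thm}

\begin{proof}
The choice of $z$ in (iii) is immaterial by Proposition~\ref{pr:par}, and (i) clearly implies (ii).

Assume (ii) and use the radial gauge on that tube, so that $a$ takes values in $\fh_z$. A non-trivial symmetry $u\sigma_t$ at $z$ commutes with $a$. So $u$, taken constant in $x$, is a non-trivial solution of \eqref{sym}. An invariant subalgebra $P\cong\Mat_l(\C)$ consists of smooth elements and is preserved by each $\n_\mu^0+\ad a_\mu(x)$. This derivation acts on $P$ as $\ad C_\mu(x)$ for a unique $C_\mu(x)\in\mathfrak{su}(l)$. Then $\n-C$ commutes with $P$, and $\n$ is decomposable if $l\geq2$. Hence \eqref{H} holds and Proposition~\ref{pr:full} gives (iii).

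Assume (iii). For a solution of \eqref{sym}, the operator $u\sigma_t$ commutes with the curvature and its covariant derivatives, hence with $R_z$. It is then a labelled right multiplication, so a multiple of some $\sfr_m$. As a solution of \eqref{sym} is determined by its value at $z$, it is trivial. For a decomposable instanton, $\fh_z$ would lie in the closure of $\End(\E'_z)\otimes1+1\otimes\Mat_l(\C)$, which is a proper subspace.
\end{proof}

\begin{prop}\label{pr:open}
Primitive instantons are irreducible and form an open subset of $\cM(\E)$.
\end{prop}

\begin{proof}
A parallel endomorphism commutes with $\fh_z$, which gives the first claim. Suppose that non-primitive instantons $\n^i$ converge smoothly to a primitive $\n$. Then \eqref{H} holds at $z$ for $\n$ and fails for each $\n^i$. The generators \eqref{gens} for $\n^i$ converge to those for $\n$. After passing to a subsequence there are three cases.

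First, each $\n^i$ may have a non-trivial symmetry with label in $\Gamma$. Then there are trace-free $b_i\in\B$ of unit $L^2$-norm killed by all the derivations of $\n^i$. They are bounded in $\cS$, and a limit point contradicts Lemma~\ref{le:gen}.

Second, each $\n^i$ may have a symmetry $u_i\sigma_{t_i}$ with label outside $\Gamma$. The compact Lie group $(T\times\R^2)/\Gamma$ has no small subgroups. Taking powers and multiplying by trivial symmetries, we may thus assume that the labels converge to a point outside $\Gamma$. The $u_i$ are then bounded in $\cS$, and a limit point is a non-trivial symmetry of $\n$.

Third, each $\n^i$ may have an invariant subalgebra $P_i\cong\Mat_l(\C)$, $l\ge2$. Traces of projections in $\cS$ lie in $\Z+\theta\Z$ \cite{PV}, so $l$ divides $\tau(p)$ in this group and we may assume it fixed. Lemmas~\ref{le:band} and~\ref{le:mass} are uniform in $i$. Choose $m_i\in\Sigma(P_i\ominus\C p)$ and form the limit $Y'$ of the spaces $P_i\ominus\C p$ along $\bfm$ as before. It is non-zero, finite-dimensional and preserved by the groups $e^{sD}$ of $\n$.

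Since $\fh_0=L^2(R)\ominus\C p$, Lemma~\ref{le:sub} shows that $Y'^*Y'$ consists of scalars. By Lemma~\ref{le:lim}(i), $Y'=\C\, U^\bfd p$ with $t(\bfd)=0$. As $Y'$ is trace-free, $d_i\ne0$, and so $|d_i|\to\infty$. The powers of $U^\bfd p$ are then mutually orthogonal elements of the ultraproduct of the $P_i$, which has dimension $l^2$. This is impossible.
\end{proof}

\section{Moduli Spaces of Primitive Instantons}\label{se:mod}

We now combine the two preceding sections. We then make primitivity more explicit for simply connected manifolds and show that it cannot be weakened to irreducibility.

\subsection{The generic metrics theorem}
\begin{thm}\label{th:main}
Let $M$ be a closed connected oriented four-manifold with a smooth effective action of the two-torus, and let $\theta$ be irrational. There is a residual set of invariant metrics for which the following holds, for every module $\E$ over $M_\theta$. All primitive instantons on $\E$ are regular. They form an open subset $\cM^{\mathrm{pr}}(\E)$ of $\cM(\E)$ which, if non-empty, is a smooth Hausdorff manifold of dimension $d(\E)$. If $[\E]$ is the deformation of a virtual equivariant bundle of rank $n$ and charge $k$, then
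\[
\dim\cM^{\mathrm{pr}}(\E)=4nk-(n^2-1)(1-b_1+b^-)+b_1 .
\]
\end{thm}

\begin{proof}
Take the residual set of Theorem~\ref{th:orth}. If $\n$ is primitive, Theorem~\ref{th:full} shows that every $\phi\in H^2_\n$ vanishes on the dense set $M^\circ$. Now apply Propositions~\ref{pr:open} and~\ref{pr:dim}.
\end{proof}

\begin{prop}\label{pr:sc}
If $M$ is simply connected, then $M^\circ$ is a tube. An instanton is primitive if and only if it is irreducible, its class has trivial stabiliser in $T$, and it is not decomposable on $M^\circ$. In rank one the first and third conditions are automatic.
\end{prop}

\begin{proof}
By \cite{OR}, $M/T$ is a closed disc whose interior is $M^\circ/T$, the set $M\setminus M^\circ$ is a finite union of two-spheres, and there is a fixed point $o$. The three conditions are clearly necessary.

Conversely, let $u$ be a non-trivial solution of \eqref{sym} on $M^\circ$. As $z\to o$ we have $A_j\to0$, since $X_j(o)=0$. So $e^{\n^V_j}\to1$ in norm. Conjugation by this operator multiplies $u(z)\sigma_t$ by $e^{2\pi\ii c_j}$, whence $c\in\Z^2$. After composing with a trivial solution, $c=0$.

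Since $u$ is bounded and $M\setminus M^\circ$ has codimension two, Eq.~\eqref{sym} then holds weakly on $M$, and so $u$ is smooth on $M$. Either $t\ne0$ stabilises $[\n]$, or $u$ is a non-scalar parallel endomorphism. Sufficiency now follows from Theorem~\ref{th:full}.

The trace of a projection over $M_\theta$ is constant, and is an integer at $o$. So instantons of rank one are irreducible. A decomposition in rank one would give $1/l\in\Z+\theta\Z$, which is impossible.
\end{proof}

\subsection{Instantons of rank one}
Our examples are built from a concentrated instanton of rank one. The local model is an instance of the deformed ADHM construction \cite{BL,BvS,CLS}, and the gluing follows Taubes \cite{Ta}. Modules of rank one over $S^4_\theta$ were studied in \cite{Pe}.

\begin{prop}\label{pr:one}
Suppose that $M$ has a fixed point. For every invariant metric and every irrational $\theta$ there is a module $\cL$ with $n=k=1$ which carries an irreducible regular instanton with trivial stabiliser.
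\end{prop}

\begin{proof}
\emph{The local model.} Choose normal coordinates $(\zeta_1,\zeta_2)\in\C^2$ at the fixed point $o$ which diagonalise the action and induce the opposite orientation. Then primitive $(1,1)$-forms are self-dual for the flat metric. The two weights form a basis of $\Z^2$. The corresponding unitaries obey $U_1U_2=\lambda U_2U_1$ with $\lambda=e^{\pm2\pi\ii\theta}$. Put $z_j=\zeta_jU_j$, choose $\varsigma\in\C$ with $\varsigma^2=1-\lambda$, and set
\[
\alpha=(z_1-1,\ z_2-1,\ \varsigma)^{\mathrm t},\qquad\beta=(1-\lambda z_2,\ z_1-\lambda,\ \varsigma).
\]
Then $\beta\alpha=0$, and $f=\alpha^*\alpha$ and $f'=\beta\beta^*$ are invertible. The projection $q=1-\alpha f^{-1}\alpha^*-\beta^*f'^{-1}\beta$ has trace one. The curvature of $q\,\D$ is
\[
q\big(\D\alpha\, f^{-1}\wedge\D\alpha^*+\D\beta^*f'^{-1}\wedge\D\beta\big)q .
\]
One checks that $U_1fU_1^*=U_2^*f'U_2$ and $U_2fU_2^*=U_1^*f'U_1$. So the diagonal entries of the middle matrix are multiples of $\D\zeta_1\wedge\D\bar\zeta_1-\D\zeta_2\wedge\D\bar\zeta_2$. The others are multiples of $\D\zeta_1\wedge\D\bar\zeta_2$ or its conjugate. Thus $q\,\D$ is an instanton.

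On the axis $\zeta_2=0$ the algebra is commutative, and $q$ is an ordinary holomorphic line bundle with a section of squared norm $f'/f$. Its curvature is a non-zero constant multiple of $(f^{-2}-f'^{-2})\D\zeta_1\wedge\D\bar\zeta_1$. The function $f^{-2}-f'^{-2}$ is positive exactly on a half-plane, so no non-trivial rotation preserves it. The same holds on the other axis.

\emph{The approximate solution.} At infinity, $q$ differs from the constant projection onto the third basis vector by $O(|\zeta|^{-1})$, with corresponding bounds on derivatives. For small $\ep$, take $q(\zeta/\ep)$, cut off this difference on $\sqrt\ep\le|\zeta|\le2\sqrt\ep$, and apply functional calculus. This gives a projection $q_\ep\in\Mat_3(\A)$. Let $\cL$ be its range and $\n=q_\ep\D$.

Let $\varrho$ be an invariant function, smooth and positive away from $o$ and equal to $|\zeta|$ near $o$. We use the conformal metric $\hat g=(\varrho^2+\ep^2)^{-1}g$. Cover $M$ by a ball of radius $4\ep$, dyadic annuli, and the complement of a fixed ball. After rescaling, $\hat g$ and $q_\ep$ are uniformly bounded with all derivatives on these invariant sets, and $\hat g$ is uniformly positive. So \eqref{sob}, the multiplication estimates and the elliptic estimates hold uniformly in $\ep$. The form $P_-F$ is $O(\ep)$ with all derivatives, and its support has volume $O(|\log\ep|)$. Hence $\|P_-F\|_s\to0$.

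\emph{The exact solution.} We claim that $\|\phi\|_{L^2}\le C\|\D^*_\n\phi\|_{L^2}$ for anti-self-dual $\phi\in\Omega^2_0$, uniformly for small $\ep$. The metric $(|\zeta|^2+\ep^2)^{-1}|\D\zeta|^2$ is conformally flat with scalar curvature at least $6$. It is $C^2$-close to $\hat g$ on a small fixed ball $B$. So the Weitzenb\"ock formula proves the claim for forms supported in $B$.

If the claim fails, there are $\phi_\ep$ of norm one with $\|\D^*_\n\phi_\ep\|\to0$. A subsequence converges locally in $L^2$ on $M\setminus\{o\}$ to a closed anti-self-dual $L^2$-form for the trivial connection on $\A$. This form is closed across $o$, hence harmonic, hence invariant. Being trace-free, it is zero. Cutting off $\phi_\ep$ to $B$ now gives a contradiction.

So $P_-\D_\n$ has a uniformly bounded right inverse on trace-free forms. The contraction principle yields $a\in\Omega^1_0$, tending to zero in $H^{s+1}$, such that the trace-free curvature of $\n+a$ is self-dual and $P_-\D_{\n+a}$ is still onto. The closed invariant form $\tau(F)$ is supported in a ball, hence exact, and we remove it by adding an invariant scalar one-form. The result is a regular instanton. It is irreducible as in Proposition~\ref{pr:sc}.

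\emph{Stabiliser and charge.} On each axis the curvature is a gauge-invariant ordinary two-form. After rescaling, and modulo rotation-invariant forms, it converges to that of the model. If the stabilisers were non-trivial along a sequence $\ep\to0$, they would contain elements converging to some $t\ne0$. Then $t$ would preserve the model curvature on both axes, which is impossible.

Finally, the range of $1-q_\ep$ is trivialised near $o$ by $(\alpha,\beta^*)$. Its clutching function is homotopic to
\[
\begin{pmatrix}z_1&-\bar\lambda z_2^*\\ z_2&z_1^*\end{pmatrix}
=\begin{pmatrix}U_1&0\\0&U_2\end{pmatrix}
\begin{pmatrix}\zeta_1&-\bar\zeta_2\\ \zeta_2&\bar\zeta_1\end{pmatrix}
\begin{pmatrix}1&0\\0&U_2^*U_1^*\end{pmatrix}.
\]
So this module is the deformation of an equivariant bundle with $c_1=0$ and $c_2=\pm1$, and $\cL$ has $k=\pm1$. By Proposition~\ref{pr:dim} the trace-free part of the tangent space has dimension $4k$, whence $k=1$.
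\end{proof}

In particular, primitive instantons exist for every invariant metric on every simply connected $M$.

\subsection{Obstructed irreducible instantons}
\begin{thm}\label{th:counter}
Let $\theta$ be irrational.
\begin{enumerate}[\rm(i)]
\item Let $M$ be simply connected with $b^-\ge4$, and let $n\ge2$. For every invariant metric there is an irreducible instanton $\n$ on a module $\E$ of rank $n$ with
\[
\dim H^2_\n\ge(n^2-1)(b^--3),\qquad d(\E)=4-(n^2-1)(b^--3)\le1 .
\]
Every neighbourhood of $[\n]$ in $\cM(\E)$ contains a four-dimensional cell.
\item There is a manifold $M$ on which, for every invariant metric, some irreducible instanton of rank two with trivial stabiliser is not regular.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\cL$ be given by Proposition~\ref{pr:one} for the parameter $\theta'=\theta+1/n$, and let $\cT'$ be the corresponding torus algebra. Let $\gamma^m\in\mathrm U(n)$ be the Weyl matrices, with $\gamma^m\gamma^{m'}=e^{\pi\ii m\wedge m'/n}\gamma^{m+m'}$. Then $U^m\mapsto\gamma^m\otimes U^m$ defines an equivariant homomorphism $\iota:\cT'\to\Mat_n(\cT)$. Applying $\iota$ to the projection and connection of $\cL$ gives an instanton $(\E,\n)$ of rank $n$ on $M_\theta$.

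We have $\Mat_n(\cT)=\bigoplus_j\iota(\cT')\gamma^j$, with $j$ running over $\Z^2$ modulo $n$. Conjugation by $\gamma^j$ induces $\sigma_t$ on $\cT'$, where $t$ runs over the $n$-torsion points of $T$. Hence, compatibly with covariant derivatives,
\[
\End\E\cong\bigoplus_{nt=0}\Hom(\sigma_t\cL,\cL).
\]
The summands with $t\ne0$ are trace-free. They have no parallel sections, as the instanton on $\cL$ is irreducible with trivial stabiliser. So $\n$ is irreducible. Since $\sigma_t\cL\cong\cL$ as modules, each summand has index $4-(1+b^-)$. This gives both formul\ae.

The same decomposition shows that two irreducible instantons on $\cL$ induce equivalent instantons only if they differ by an $n$-torsion point. So induction is injective near our point of the four-manifold $\cM^{\mathrm{pr}}(\cL)$, at which the instanton is regular. This provides the cell.

(ii) Let $M$ be the equivariant fibre sum of $S^4$ and $T\times T^2$ along a free orbit. It has Euler characteristic $2$ and signature $0$, so $1-b_1+b^-=1$. Its orbit space is a torus with a disc removed, whose fundamental group is free of rank two. Let $W$ be the pull-back of an irreducible flat $\mathrm{SU}(2)$ bundle on the orbit space, and form the instanton $\cL\otimes W$, with $\cL$ as in Proposition~\ref{pr:one}.

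The trace of its curvature on the axes at $o$ shows that its stabiliser is trivial. A parallel endomorphism is determined by its value at $o$, which lies in $1\otimes\End W_o$. It therefore comes from a parallel endomorphism of $W$ and is scalar.

By the index theorem, the anti-self-dual harmonic forms with values in $\mathfrak{su}(W)$ span a space of dimension at least $3(1-b_1+b^-)=3$. They are invariant, because $T$ acts trivially on cohomology with these local coefficients. Each such $\phi$ gives an element $1\otimes\phi$ of the obstruction space of $\cL\otimes W$.
\end{proof}

The instantons in (i) are fixed by the $n$-torsion subgroup of $T$, and those in (ii) are decomposable. We do not know whether decomposable instantons with trivial stabiliser must be excluded when $M$ is simply connected.

\subsection{The four-sphere with an invariant metric}
We finish with the sphere $S^4_\theta$, for which the round metric was treated in \cite{BLS}.

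\begin{thm}
Let $\theta$ be irrational and give $S^4$ a generic torus-invariant metric. Let $\E$ be the deformation of an equivariant bundle of rank $n$ and charge $k$. The classes of irreducible instantons on $\E$ which have trivial stabiliser and are not decomposable over the free orbits form a smooth Hausdorff manifold, possibly empty, of dimension $4nk-n^2+1$. For $n=2$ this is $8k-3$.
\end{thm}

\begin{proof}
Apply Theorem~\ref{th:main} and Proposition~\ref{pr:sc} with $b_1=b^-=0$.
\end{proof}

\end{document}
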